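\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Del Pezzo surfaces with a cuspidal anticanonical curve]{Del Pezzo surfaces of degree $1$ with a cuspidal anticanonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unirationality of del Pezzo surfaces of degree $1$ over an arbitrary field of characteristic $p\geq 5$. We prove that such a surface is unirational if it has a cuspidal anticanonical curve defined over the ground field. These surfaces form a divisor in the moduli space, and we assume nothing about the Galois action on the Picard group. The proof uses a family of Halphen pencils of index $p$ which is parametrised by the cuspidal curve.

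The same argument treats del Pezzo surfaces of degree $2$ with a rational hyperflex. For $p\geq 11$ we deduce that every smooth double Veronese cone over an algebraically closed field is unirational.
\end{abstract}

\maketitle

\section{Introduction}

Classical work of Segre and Manin \cite{Manin}, completed by Koll\'ar \cite{Kollar}, shows that a smooth cubic surface is unirational as soon as it has a rational point. Whether this holds for every del Pezzo surface is a long-standing question. In degree $2$ it is known when the point lies neither on the ramification curve nor on four exceptional curves, by Salgado, Testa and V\'arilly-Alvarado \cite{STVA}. The least understood case is that of degree $1$. Away from characteristics $2$ and $3$ these are the smooth surfaces
\[
X\colon\quad y^2=x^3+f_4(t,z)x+g_6(t,z)
\]
in $\PP(1,1,2,3)$, where $f_4$ and $g_6$ are binary forms of degrees $4$ and $6$. The base point of $|-K_X|$ is always rational, so the question is whether all of them are unirational.

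Koll\'ar and Mella \cite{KM} proved that $X$ is unirational if it has a conic bundle structure. This restricts the Galois action, since it forces the Picard rank to be at least $2$. Unirational examples of Picard rank $1$ were recently constructed by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}. For the weaker property that the rational points are Zariski dense there are criteria by Salgado and van Luijk \cite{SvL} and by Desjardins and Winter \cite{DW}.

We will impose a single condition, namely that $f_4$ and $g_6$ have a common zero in $\PP^1(k)$. Equivalently, one of the anticanonical curves over the ground field $k$ has a cusp. This cuts out a divisor in the moduli space.

\begin{thm}[Thm.~\ref{thm:main}, Lem.~\ref{lem:models}]\label{thm:intro1}
Let $k$ be a field of characteristic $p\geq 5$ and let $X$ be a del Pezzo surface of degree $1$ over $k$. If $|-K_X|$ has a cuspidal member defined over $k$, then $X$ is unirational over $k$.
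\end{thm}

The field may be finite or imperfect. The theorem covers surfaces of Picard rank $1$, and even surfaces for which the Galois representation $K_X^\perp\otimes\Q$ is irreducible. One such surface is
\[
y^2=x^3+t^5z+az^6 \quad\text{ over }\F_p(a),\quad p\geq 7,
\]
see Example~\ref{exa:coxeter}.

The proof allows a mild singularity at the cusp. This gives a result in degree $2$ for certain points on the ramification curve, which are excluded in \cite{STVA}.

\begin{thm}[Thm.~\ref{thm:main}, Lem.~\ref{lem:models}]\label{thm:intro2}
Let $k$ be a field of characteristic $p\geq 5$. A del Pezzo surface of degree $2$ over $k$ whose branch quartic has a $k$-rational hyperflex is unirational over $k$.
\end{thm}

In higher dimension a cuspidal curve is often present automatically. By a \textit{del Pezzo variety of degree $1$} and dimension $n$ we mean a smooth sextic $y^2=x^3+f_4x+g_6$ in $\PP(1^n,2,3)$. For $n=3$ this is the double Veronese cone.

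\begin{thm}[Prop.~\ref{pro:higher}]\label{thm:intro3}
Let $V$ be a del Pezzo variety of degree $1$ and dimension $n$ over a field $k$ of characteristic $p\geq 11$. Then $V$ is unirational over $k$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k$ is algebraically closed and $n\geq 3$;
\item[(b)] $k$ is finite and $n\geq 11$;
\item[(c)] $k$ is a global function field and $n\geq 53$.
\end{enumerate}
\end{thm}

Let us outline the proof. If $Q\in X$ has order $m\geq 2$ on the anticanonical curve through it, then the blow-up of $X$ in $Q$ carries a Halphen pencil of index $m$ \cite[Ch.~V]{CD}, and the exceptional curve is a rational multisection. Bulthuis \cite{Bulthuis} used torsion points in this way to study density of rational points, and the technique of multiplying a non-torsion multisection is that of Bogomolov and Tschinkel \cite{BT}. One torsion point yields countably many rational curves, which is not enough for unirationality. On a cuspidal curve in characteristic $p$, however, every smooth point other than the origin has order $p$. The resulting additive multiple fibres were studied by Harbourne and Lang \cite{HL}. We take for $Q$ the \textit{generic} point of the cuspidal curve, and the rational curves then move. The main work is to show that the exceptional curve is a separable and non-torsion multisection.

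The argument depends on the characteristic being positive, and it says nothing about surfaces without a rational cuspidal curve. We do not settle those cases.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $p\geq 5$.

\begin{defi}
A geometrically integral $k$-variety $V$ is \textit{unirational} if there is a dominant rational map $\PP^N_k\dashrightarrow V$ over $k$. We do not require this map to be separable.
\end{defi}

\subsection*{Genus one fibrations}

We collect the standard facts that we need. We write $\chi$ for the $\ell$-adic Euler characteristic.

\begin{pro}\label{pro:facts}
Let $H$ be a smooth projective surface over an algebraically closed field of characteristic $p\geq 5$. Let $\pi\colon H\to\PP^1$ be a morphism with $\pi_*\OO_H=\OO_{\PP^1}$ such that $K_H\cdot C=0$ for all components $C$ of fibres. Let $L$ be the function field of $\PP^1$.
\begin{enumerate}
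\item[(a)] The generic fibre is a smooth curve of genus one. Denote its Jacobian by $J/L$.
\item[(b)] If a fibre of $\pi$ is a multiple of a curve of Kodaira type $T$, then $J$ has reduction type $T$ at that place.
\item[(c)] The torsion points of $J$ of order prime to $p$ are defined over tamely ramified extensions of $L$.
\item[(d)] The number $\chi(H)$ is the sum of the Euler characteristics of the singular fibres.
\item[(e)] If $J(L^{\mathrm{sep}})$ has a point of order $p$, then $j(J)\in L^p$.
\end{enumerate}
\end{pro}

\begin{proof}
Quasi-elliptic fibrations exist only for $p\leq 3$ \cite[\textsection 5.1]{CD}, which gives (a). Part (b) is \cite[Thm.~6.6]{LLR}. The conductor of an elliptic curve has no wild part for $p\geq 5$ \cite[Thm.~IV.10.2]{Silverman}. This gives (c) and, with \cite[\textsection 5.1]{CD}, also (d). In (e) the quotient $J\to J'$ by the given point is separable of degree $p$. Its dual is then the Frobenius of $J'$, so $j(J)=j(J')^p$ lies in $(L^{\mathrm{sep}})^p\cap L=L^p$.
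\end{proof}

\subsection*{Weierstrass models}

We treat the surfaces in Theorems~\ref{thm:intro1} and~\ref{thm:intro2} together.

\begin{defi}\label{defi:type}
Let $f,g\in k[t]$. The affine surface
\begin{equation}\label{eq:U}
U\colon\quad y^2=x^3+f(t)x+g(t)
\end{equation}
is \textit{of type $5$} if $\deg f\leq 3$ and $\deg g=5$. It is \textit{of type $4$} if $\deg f\leq 2$ and $\deg g=4$.
\end{defi}

\begin{lem}\label{lem:models}
A surface as in Theorem~\ref{thm:intro1} has a dense open subset of type $5$. A surface as in Theorem~\ref{thm:intro2} has a dense open subset of type $4$.
\end{lem}

\begin{proof}
In the first case choose coordinates such that the cuspidal curve is $z=0$. Then $z$ divides $f_4$ and $g_6$, and smoothness of the surface at the cusp means that $z^2\nmid g_6$. Now put $z=1$.

In the second case let the hyperflex be $(x:t:z)=(1:0:0)$, with tangent line $z=0$. The surface is $y^2=at^4+z\,c(x,t,z)$, where $a\neq 0$ and the cubic form $c$ has a non-zero coefficient at $x^3$. Put $z=1$, rescale $x$ and $y$ to make this coefficient $1$, and complete the cube in $x$.
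\end{proof}

Suppose that $U$ is smooth of type $d\in\{4,5\}$, and let $W\subseteq\PP(1,1,2,3)$ be the sextic obtained by homogenising with $z$. The curve $z=0$ on $W$ is the cuspidal curve $y^2=x^3$. If $d=5$ then $W$ is smooth. If $d=4$ then its only singularity is an $A_2$ point at the cusp.

Let $Y\to W$ be the minimal resolution. Then $-K_Y$ is the pull-back of $\OO(1)$, it is nef, and $K_Y^2=1$. We write $F\in|-K_Y|$ for the pull-back of $z=0$, and $O$ for the base point of $|-K_Y|$. The curve $F$ is reduced, of Kodaira type II if $d=5$ and of type IV if $d=4$. In both cases $\Pic^0F\cong\mathbb G_a$. Every integral curve on $Y_{\bar k}$ orthogonal to $K_Y$ is a component of $F$.

\section{A Halphen pencil of index $p$}

Let $u$ be an indeterminate and put $K=k(u)$. We consider the point
\[
Q=(t:z:x:y)=(u:0:1:1)\in F(K).
\]
The function $tx/y$ is the usual additive coordinate on the cuspidal curve, so the class of $Q-O$ in $\Pic^0F$ is $u$. Let $H\to Y_K$ be the blow-up in $Q$. We write $E$ for the exceptional curve and $\tilde F\in|-K_H|$ for the strict transform of $F$.

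We will need an explicit description of $|-pK_H|$. Let $A$ be the coordinate ring of $U_K$. Give $t$, $x$ and $y$ the degrees $1$, $2$ and $3$, and let $A_n\subseteq A$ be the space of elements of degree at most $n$. Multiplication by $z^n$ identifies $A_n$ with $\H^0(Y_K,-nK_Y)$.

\begin{defi}
The \textit{expansion} of an element of $A$ is its image in $K[v]((s^{-1}))$ under
\begin{equation}\label{eq:exp}
t=us+v,\qquad x=s^2,\qquad y=s^3(1+\ep)^{1/2},\qquad\text{where }\ \ep=\frac{f(t)s^2+g(t)}{s^6}.
\end{equation}
The \textit{total degree} of a monomial $s^iv^l$ is $i+l$. The \textit{polar part} of an expansion is the sum of its terms with $i>0$.
\end{defi}

All terms of $\ep$ have negative total degree, so the binomial series makes sense. The expansion of $h\in A_n$ has total degree at most $n$. Its part of total degree $n$ is found by substituting $x=s^2$ and $y=s^3$ in the part of $h$ of degree $n$.

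Geometrically, $1/s$ and $v/s$ are formal coordinates at $Q$, and $v$ is a coordinate on $E$ with $E\cap\tilde F$ at $v=\infty$. The section given by $h\in A_n$ has local equation $h/s^n$, and the monomial $s^{i-n}v^l$ vanishes to order $n-i$ at $Q$. Hence
\begin{equation}\label{eq:sections}
\H^0(H,-nK_H)=\{h\in A_n\mid h\text{ has no polar part}\},
\end{equation}
and the restriction of such a section to $E$ is the coefficient of $s^0$ in its expansion.

The next lemma does not use that $U$ is smooth. Let $P_n$ be the span of the monomials $s^iv^l$ with $i>0$ and $i+l\leq n$.

\begin{lem}\label{lem:I}
\
\begin{enumerate}
\item[(a)] For $0\leq n<p$, taking polar parts is an isomorphism $A_n/K\to P_n$.
\item[(b)] There is an element $I\in t^p-u^px^{(p-3)/2}y+A_{p-1}$ without polar part. It is unique up to an additive constant.
\item[(c)] The coefficient $\varphi\in K[v]$ of $s^0$ in the expansion of $I$ is monic of degree $p$.
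\end{enumerate}
\end{lem}

\begin{proof}
For $n\geq 1$ the substitution $x=s^2$, $y=s^3$ identifies $A_n/A_{n-1}$ with the space $G_n$ of forms of degree $n$ in $t$ and $s$ in which $t^{n-1}s$ does not occur. The quotient $P_n/P_{n-1}$ is the space of all forms of degree $n$ modulo $v^n$. Both have dimension $n$. The coefficient of $t^{n-1}s$ in $v^n=(t-us)^n$ is $-nu$. So $G_n\to P_n/P_{n-1}$ is injective for $1\leq n<p$, and (a) follows by induction.

The part of total degree $p$ of $t^p-u^px^{(p-3)/2}y$ is $t^p-u^ps^p=v^p$. The polar part of this element therefore lies in $P_{p-1}$, and (b) and (c) follow from (a).
\end{proof}

\begin{pro}\label{pro:pencil}
The function $I$ defines a morphism $\pi\colon H\to\PP^1_K$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\pi^*(\infty)=p\tilde F$, and the restriction of $\pi$ to $E$ is $\varphi$.
\item[(b)] We have $\pi_*\OO_H=\OO_{\PP^1}$, and the generic fibre is a smooth curve of genus one.
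\item[(c)] Every geometric fibre other than $p\tilde F$ is integral.
\end{enumerate}
\end{pro}

\begin{proof}
On the curve $z=0$ in $W$ the section $z^pI$ restricts to $t^p-u^px^{(p-3)/2}y$, which vanishes only at $Q$. Since $\deg\varphi=p$, the corresponding section of $-pK_H$ does not vanish at $E\cap\tilde F$ either. It therefore has no common zero with $z^p$, whose divisor is $p\tilde F$. This gives $\pi$ and proves (a).

For the rest we work over $\bar K$. By \eqref{eq:sections} and Lemma~\ref{lem:I}(a) we have $h^0(n\tilde F)=1$ for $0\leq n<p$. The Stein factorisation of $\pi$ passes through a rational curve, because $H$ is rational. One of its fibres is $n\tilde F$ for some $n\mid p$. This fibre moves in a pencil, so $n=p$ and $\pi_*\OO_H=\OO_{\PP^1}$. Now (b) follows from Proposition~\ref{pro:facts}(a).

Suppose that $C$ is a component of a reducible fibre other than $p\tilde F$. Then $C^2=-2$ and $C$ is disjoint from $\tilde F$. Put $n=C\cdot E$ and $r=C+nK_H$. We have $r\cdot E=0$, so $r$ lies in $\Pic Y_{\bar K}=\Pic Y_{\bar k}$. Moreover $r^2=-2$, and $r$ is orthogonal to every component of $F$. Since $K_H$ restricts to $Q-O$ on $\tilde F\cong F$, the class $r|_F\in\Pic^0F$ equals $nu$. But this class is defined over $\bar k$ and $u$ is transcendental. So $p\mid n$ and $r|_F$ is trivial. We obtain an exact sequence
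\[
0\to\OO_Y(r+K_Y)\to\OO_Y(r)\to\OO_F\to 0.
\]
Hence $h^0(r)>0$ or $h^1(r+K_Y)>0$. The sheaf $\OO_Y(r+K_Y)$ has Euler characteristic $0$ by Riemann--Roch, and it has no sections because $-K_Y$ is nef. In the second case we thus find $h^0(-r)=h^2(r+K_Y)>0$. So one of $\pm r$ is effective. Being orthogonal to $K_Y$, it is supported on components of $F$. This gives $r^2=0$, a contradiction.

Finally, suppose that a fibre other than $p\tilde F$ equals $nC$ with $n>1$. Intersecting with $E$ gives $n=p$. As $\Pic H_{\bar K}$ is torsion-free, $C$ is linearly equivalent to $\tilde F$. This contradicts $h^0(\tilde F)=1$.
\end{proof}

\section{The exceptional multisection}

The map $E\to\PP^1_K$ has degree $p$, so a priori it could be purely inseparable. In that case the group law on the fibres would produce no new curves from $E$. In this section we rule this out.

\begin{pro}\label{pro:separable}
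For every surface $U$ of type $4$ or $5$ the derivative $\varphi'$ is non-zero.
\end{pro}

We will degenerate $U$ to a quasi-homogeneous surface, for which we can compute.

\begin{lem}\label{lem:cone}
Proposition~\ref{pro:separable} holds if $f=0$ and $g=at^d$, with $a\in k^\times$ and $d\in\{4,5\}$.
\end{lem}

\begin{proof}
Here $\ep=at^d/x^3$ is homogeneous of total degree $d-6$. Write $p=6r+e$ with $e=\pm1$, and put
\[
m=dr+e=p-(6-d)r,\qquad b_i=\binom{-1/2}{i}.
\]
Then $0<m<p$, and $b_r\neq0$ in $k$ because $2r<p$. Since $3(r-1)\leq(p-3)/2$, the element
\[
Z=x^{(p-3)/2}y\sum_{i=0}^{r-1}b_i\ep^i
\]
lies in $x^{(p-3)/2}y+A_{p-1}$. The sum is a truncation of $(1+\ep)^{-1/2}$, so $Z$ has expansion $s^p(1-b_r\ep^r+\cdots)$. Hence
\[
t^p-u^pZ=v^p+\kappa w+(\text{terms of total degree}<m),
\]
where $\kappa=u^pb_ra^r\neq0$ and $w=t^{dr}s^e$. By Lemma~\ref{lem:I}(a) we have $I=t^p-u^pZ-h$ for some $h\in A_m$. Let $\bar h\in G_m$ be the class of $h$. Expand $w$ in $s$ and $v$, and let $w_+$ be the sum of the terms in which the exponent of $s$ is non-negative. Comparing terms of total degree $m$ gives
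\[
\kappa w_+-\bar h=\varphi_mv^m,
\]
where $\varphi_m$ is the coefficient of $v^m$ in $\varphi$. If $w_+\notin G_m$, then $\varphi_m\neq 0$ and so $\varphi'\neq0$. There are three cases.

\smallskip
\noindent\textbf{Case 1.} $e=1$. Then $w_+=t^{m-1}s$, which does not lie in $G_m$.

\smallskip
\noindent\textbf{Case 2.} $e=-1$ and $(p,d)\neq(5,5)$. Then $w=t^{m+1}/s$ and
\[
w_+=\frac{t^{m+1}-(t-us)^{m+1}}{s}.
\]
The coefficient of $t^{m-1}s$ is $-\binom{m+1}{2}u^2$. We have $(6-d)r\geq2$, so $m+1<p$ and this coefficient is non-zero.

\smallskip
\noindent\textbf{Case 3.} $p=d=5$. Now we compute $I$ directly. With $c=au^5$ we have $\ep=c/s+av^5/s^6$. Therefore
\[
(1+\ep)^{1/2}=(1+\ep)^3(1+\ep^5)^{-1/2}\equiv(1+c/s)^3-\tfrac12c^5s^{-5}\mod s^{-6}K[v][[s^{-1}]].
\]
Up to constants in $K$ and negative powers of $s$, we get $xy=s^2(s+c)^3$ and $y=(s+c)^3$. In the same sense
\[
xy-3cx^2-3c^2y+3c^3x=s^5+c^4s.
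\]
We can thus take
\begin{equation}\label{eq:five}
I=t^5+u^4c^4t-u^5(xy-3cx^2-3c^2y+3c^3x),
\end{equation}
and $\varphi$ is $v^5+u^4c^4v$ plus a constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:separable}]
Let $U$ have type $d$ and let $\mu$ be a new indeterminate. By Definition~\ref{defi:type} the polynomials
\[
f_\mu(t)=\mu^{4d}f(t/\mu^6)\quad\text{ and }\quad g_\mu(t)=\mu^{6d}g(t/\mu^6)
\]
lie in $k[\mu,t]$. At $\mu=0$ they become $0$ and $at^d$, where $a$ is the leading coefficient of $g$.

The maps $G_n\to P_n/P_{n-1}$ in the proof of Lemma~\ref{lem:I} do not depend on $f$ and $g$. So that lemma holds for $(f_\mu,g_\mu)$ over the ring $K[\mu]$. It produces a polynomial $\Phi\in K[\mu][v]$, and the construction commutes with setting $\mu=0$. Lemma~\ref{lem:cone} shows that $\partial\Phi/\partial v\neq0$.

Over $k(\mu)$ the scaling $(t,x,y)\mapsto(\mu^6t,\mu^{2d}x,\mu^{3d}y)$ maps $U$ isomorphically to the surface given by $(f_\mu,g_\mu)$. It is compatible with \eqref{eq:exp} under $(s,u,v)\mapsto(\mu^ds,\mu^{6-d}u,\mu^6v)$. Write $\varphi=\varphi(u,v)$. By the uniqueness in Lemma~\ref{lem:I}(b), the polynomial $\Phi$ equals $\mu^{6p}\varphi(\mu^{d-6}u,\mu^{-6}v)$ up to a term independent of $v$. Hence $\varphi'\neq0$.
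\end{proof}

\section{Unirationality}

We now prove the main result. Together with Lemma~\ref{lem:models} it gives Theorems~\ref{thm:intro1} and~\ref{thm:intro2}.

\begin{thm}\label{thm:main}
Every smooth surface $U$ of type $4$ or $5$ over $k$ is unirational over $k$.
\end{thm}

Let $C/K(I)$ be the generic fibre of $\pi$ and let $J$ be its Jacobian. The curve $E$ cuts out a closed point $D$ of degree $p$ on $C$, with residue field $K(v)$. Let $R\in C(K(v))$ be the tautological point above $D$, and put
\[
\tau=[pR-D]\in J(K(v)).
\]
The theorem will follow from the next proposition.

\begin{pro}\label{pro:nontorsion}
The point $\tau$ has infinite order.
\end{pro}

For its proof we extend the constants to $\bar K$, and write $L=\bar K(I)$ and $M=\bar K(v)$. By Proposition~\ref{pro:separable} the extension $M/L$ is separable of degree $p$. It is totally ramified at infinity because $\varphi$ is a polynomial. Let $R_1,\dots,R_p\in C(L^{\mathrm{sep}})$ be the distinct conjugates of $R$. We need two lemmas.

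\begin{lem}\label{lem:ppower}
If $\tau$ is torsion, then all differences $R_i-R_l$ have $p$-power order.
\end{lem}

\begin{proof}
Let $\tau'\in J(M)$ be the prime-to-$p$ part of $\tau$. By Proposition~\ref{pro:facts}(c) its field of definition is tamely ramified over $L$. Since $M/L$ has prime degree and is wildly ramified at infinity, we get $\tau'\in J(L)$. The trace of $\tau$ is $[pD-pD]=0$. So the trace $p\tau'$ of $\tau'$ vanishes too, and $\tau'=0$. Hence the conjugates $[pR_i-D]$ of $\tau$ have $p$-power order, and so do their differences $p(R_i-R_l)$.
\end{proof}

\begin{lem}\label{lem:isotrivial}
If $J(L^{\mathrm{sep}})$ has a point of order $p$, then $j(J)=0$ and $J$ has reduction type \textup{II} at four or more finite places.
\end{lem}

\begin{proof}
By Proposition~\ref{pro:pencil}(c) every singular fibre over a finite place has type $\mathrm I_1$ or II. By Proposition~\ref{pro:facts}(b) the curve $J$ has the same type there, and it has type II or IV at infinity. At a place of type $\mathrm I_1$ the function $j(J)$ has a simple pole, which Proposition~\ref{pro:facts}(e) forbids. So $j(J)$ has no poles, and it is constant.

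We have $\chi(H)=12$ and $\chi(\tilde F)\leq4$. Proposition~\ref{pro:facts}(d) now shows that there are at least four finite places of type II. At such a place $j(J)$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:nontorsion}]
Assume that $\tau$ is torsion. By Lemma~\ref{lem:ppower} the non-zero point $R_1-R_2$ has $p$-power order, so Lemma~\ref{lem:isotrivial} applies. Thus $J$ is a sextic twist of a constant curve $J_0/\bar K$. All torsion points of $J_0$ are defined over $\bar K$. So the Galois group of $L$ acts on the torsion of $J(L^{\mathrm{sep}})$ through the twisting character, with values in $\operatorname{Aut}J_0=\mu_6$.

At a place of type II the inertia group surjects onto $\mu_6$. It therefore contains an element $\sigma$ acting as $-1$ on the torsion. If $\sigma$ fixed two distinct points $R_i$ and $R_l$, then their difference would have order $2$. This is impossible, as $p$ is odd. So the inertia group fixes at most one of the $R_i$, and it has at most $(p+1)/2$ orbits on them. Such a place then contributes at least $(p-1)/2$ to the degree of the different of $M/L$.

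The place at infinity contributes at least $p-1$. In total the different has degree at least $3(p-1)$. But $M$ and $L$ are rational function fields, so its degree is $2p-2$ by the Riemann--Hurwitz formula. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\in\Z$ consider the point $R+n\tau\in C(K(v))$. Since $K(v)=k(u,v)$, it defines a rational map
\[
\psi_n\colon\A^2_k\dashrightarrow Y
\]
over $k$. We claim that $\psi_n$ is dominant for all but finitely many $n$.

Let $\Gamma_n\subseteq H$ be the closure of the closed point of $C$ under $R+n\tau$. It is the image of a morphism $\PP^1_K\to H$, and it dominates the base of $\pi$. The residue field of the closed point embeds in $K(v)$, so $\Gamma_n\cdot p\tilde F$ is positive and at most $p$. Hence
\begin{equation}\label{eq:degree}
-K_H\cdot\Gamma_n=1.
\end{equation}
By Proposition~\ref{pro:nontorsion} the points $R+n\tau$ are distinct, so each curve occurs as $\Gamma_n$ for at most $p$ values of $n$.

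Suppose that $\Gamma_n\neq E$ and that $\psi_n$ is not dominant. Then the image of $\Gamma_n$ in $Y_K$ is $B_K$ for a geometrically integral curve $B\subseteq Y$ defined over $k$. This curve has geometric genus zero and is not a component of $F$. All points of $B\cap F$ are algebraic over $k$, so $B_K$ does not contain $Q$. From \eqref{eq:degree} we obtain $-K_Y\cdot B=1$.

By adjunction and the Hodge index theorem, $B$ is a $(-1)$-curve or a member of $|-K_Y|$. In the latter case it is a singular member. There are only finitely many such curves, because $4f^3+27g^2\neq0$. This leaves finitely many $n$ and proves the claim.
\end{proof}

\begin{rema}
Nothing in the proof requires $k$ to be infinite, because $Q$ is a generic point. In characteristic zero the map in Lemma~\ref{lem:I}(a) is bijective for all $n$, and the pencil does not exist.
\end{rema}

\section{Examples and higher dimensions}

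\subsection{Surfaces of Picard rank one}

Theorem~\ref{thm:intro1} applies to many surfaces without a conic bundle structure.

\begin{exa}
Let $y^2=x^3+fx+g$ be a smooth surface of type $5$ over a field $k_0$ of characteristic $p\geq5$. Over $k_0(a)$ consider its quadratic twist
\[
y^2=x^3+a^2f(t)x+a^3g(t).
\]
The corresponding del Pezzo surface $X$ is unirational by Theorem~\ref{thm:main}. The Galois group of $\bar k_0(\sqrt a)/\bar k_0(a)$ acts on its geometric Picard group as the Bertini involution, which is $-1$ on $K_X^\perp$. So $X$ has Picard rank $1$.
\end{exa}

\begin{exa}\label{exa:coxeter}
Let $p\geq7$ and consider the unirational surface
\[
X\colon\quad y^2=x^3+t^5z+az^6
\]
over $\F_p(a)$. Over $\bar\F_p(a^{1/30})$ it becomes isomorphic to the surface with $a=1$. A generator of the Galois group of $\bar\F_p(a^{1/30})/\bar\F_p(a)$ acts on the Picard group through a product $\gamma=\gamma_2\gamma_3\gamma_5$ of automorphisms. These multiply $y$, $x$ and $t$ by primitive roots of unity of orders $2$, $3$ and $5$ respectively.

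The involution $\gamma_2$ is $-1$ on $K_X^\perp$. The fixed locus of $\gamma_3$ consists of a curve of genus $2$ and a point, and that of $\gamma_5$ consists of a curve of genus $1$ and a point. By the Lefschetz formula their traces on $K_X^\perp$ are $-4$ and $-2$. As $K_X^\perp$ has rank $8$, none of the three automorphisms has eigenvalue $1$ on it. So the characteristic polynomial of $\gamma$ is the cyclotomic polynomial of order $30$, and the Galois representation $K_X^\perp\otimes\Q$ is irreducible.
\end{exa}

\begin{exa}
For $y^2=x^3+t^5+t$ over $\F_5$ the pencil can be written down. The term $t$ in $g$ changes the expansions of $xy$ and $y$ only by constants and negative powers of $s$. So \eqref{eq:five} still applies, with $c=u^5$. The exceptional curve maps to the base by the additive polynomial $v^5+u^{24}v$, up to a constant.
\end{exa}

\subsection{Del Pezzo varieties of degree $1$}

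Let $V$ be the smooth variety $y^2=x^3+f_4(w)x+g_6(w)$ in $\PP(1^n,2,3)$, where $w=(w_1,\dots,w_n)$ and $n\geq3$. We fibre it into surfaces through a fixed cuspidal curve. This uses Theorem~\ref{thm:main} over an imperfect field, even if $k$ is algebraically closed.

\begin{pro}\label{pro:higher}
Let $p\geq11$. If $f_4$ and $g_6$ have a common zero in $\PP^{n-1}(k)$, then $V$ is unirational over $k$.
\end{pro}

\begin{proof}
Move the common zero to $w_0=(1:0:\dots:0)$. Smoothness of $V$ at $w=w_0$, $x=y=0$ means that the differential of $g_6$ does not vanish at $w_0$. Over $k'=k(a_3,\dots,a_n)$ put
\[
f(t)=f_4(t,1,a_3,\dots,a_n)\quad\text{ and }\quad g(t)=g_6(t,1,a_3,\dots,a_n).
\]
Then $\deg f\leq3$ and $\deg g=5$, so \eqref{eq:U} defines a surface $U$ of type $5$ over $k'$. It is the generic fibre of a morphism from an open subset of $V$ to $\A^{n-2}$, and hence it is regular.

We check that $U$ is smooth. The discriminant $4f^3+27g^2$ has degree $10<p$, so its roots are separable over $k'$. A non-smooth point of $U$ lies over such a root $t_0$. It is the singular point of the cubic $y^2=x^3+f(t_0)x+g(t_0)$, and is therefore defined over $k'(t_0)$. But a regular closed point with separable residue field is smooth. So there is no such point.

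By Theorem~\ref{thm:main} the surface $U$ is unirational over $k'$. As $k'$ is purely transcendental over $k$, the variety $V$ is unirational over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
We need a common zero of $f_4$ and $g_6$. In case (a) it exists because $n-1\geq2$. In case (b) it exists by the Chevalley--Warning theorem, since $n>4+6$. In case (c) it exists by Lang's theorem \cite{Lang} on systems of forms over function fields, since $n>4^2+6^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} F.~Bogomolov and Yu.~Tschinkel, \textit{On the density of rational points on elliptic fibrations}, J. Reine Angew. Math. \textbf{511} (1999), 87--93.

\bibitem{Bulthuis} J.~Bulthuis, \textit{Rational points on del Pezzo surfaces of degree one}, Master's thesis, Universiteit Leiden, 2018.

\bibitem{CLOP} I.~Cheltsov, K.~Loginov, D.~Orlov and Yu.~Prokhorov, \textit{Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435.

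\bibitem{CD} F.~Cossec and I.~Dolgachev, \textit{Enriques surfaces I}, Progress in Mathematics 76, Birkh\"auser, 1989.

\bibitem{DW} J.~Desjardins and R.~Winter, \textit{Density of rational points on a family of del Pezzo surfaces of degree one}, Adv. Math. \textbf{405} (2022).

\bibitem{HL} B.~Harbourne and W.~E.~Lang, \textit{Multiple fibers on rational elliptic surfaces}, Trans. Amer. Math. Soc. \textbf{307} (1988), 205--223.

\bibitem{Kollar} J.~Koll\'ar, \textit{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{1} (2002), 467--476.

\bibitem{KM} J.~Koll\'ar and M.~Mella, \textit{Quadratic families of elliptic curves and unirationality of degree $1$ conic bundles}, Amer. J. Math. \textbf{139} (2017), 915--936.

\bibitem{Lang} S.~Lang, \textit{On quasi algebraic closure}, Ann. of Math. (2) \textbf{55} (1952), 373--390.

\bibitem{LLR} Q.~Liu, D.~Lorenzini and M.~Raynaud, \textit{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. \textbf{157} (2004), 455--518.

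\bibitem{Manin} Yu.~I.~Manin, \textit{Cubic forms: algebra, geometry, arithmetic}, second edition, North-Holland, 1986.

\bibitem{STVA} C.~Salgado, D.~Testa and A.~V\'arilly-Alvarado, \textit{On the unirationality of del Pezzo surfaces of degree $2$}, J. Lond. Math. Soc. (2) \textbf{90} (2014), 121--139.

\bibitem{SvL} C.~Salgado and R.~van Luijk, \textit{Density of rational points on del Pezzo surfaces of degree one}, Adv. Math. \textbf{261} (2014), 154--199.

\bibitem{Silverman} J.~H.~Silverman, \textit{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\end{thebibliography}

\end{document}
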